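\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{shuffle}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\gga{\gamma}\def\gp{\varphi}\def\gep{\varepsilon}\def\gL{\Lambda}
\def\bA{\mathbb{A}}\def\bE{\mathbb{E}}\def\bN{\mathbb{N}}\def\bR{\mathbb{R}}
\def\bX{\mathbb{X}}\def\bY{\mathbb{Y}}\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}
\def\1{\mathbf{1}}
\def\qsh{\,\widehat{\shuffle}\,}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[defn]{Remark}

\title{A necessary and sufficient condition for\\ the rough change of variable formula}
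\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The change of variable formulae of Kelly and Bellingeri expand $\gp(x_t)$ into rough integrals when $x$ is a $\gga$-H\"older path and $\gp$ has $\lfloor 1/\gga\rfloor+1$ bounded derivatives. We determine how much regularity is needed. For $1/\gga\notin\bN$ we characterise the pairs $(\gp,x)$ for which the formula holds for every bracket extension and after every linear substitution. The criterion involves only the Taylor remainders of $\gp$ along $x$. It covers the critical function $|\cdot|^{1/\gga}$ along all paths, and rougher functions along suitable paths. For every $\gga\in(0,1)$, including the reciprocals of integers, and in every dimension, we also find exactly which moduli of continuity of the top derivatives of $\gp$ guarantee the formula.
\end{abstract}

\tableofcontents

\section{Introduction}
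Pathwise versions of It\^o's formula go back to F\"ollmer \cite{Fol}, who showed that the formula holds for any $C^2$ function of a continuous path having a quadratic variation along a sequence of partitions. The theory of rough paths \cite{Lyo} and its branched extension \cite{Gub} make it possible to treat paths of arbitrarily low regularity, at the price of further correction terms.

Let $x\colon[0,1]\to\bR^d$ be $\gga$-H\"older, with $\gga\in(0,1)$, and put $p=1/\gga$ and $N=\lfloor p\rfloor$. Kelly \cite[Chap.~5]{Kel} proved that, once a branched rough path over $x$ has been completed into a \emph{simple bracket extension} $\bX$, one has
\begin{equation}\label{CV}
\gp(x_t)-\gp(x_s)=\sum_{1\le|k|\le N}\frac1{k!}\int_s^t\partial^k\gp(x_r)\,d\bX^k_r\,.
\end{equation}
Here $k\in\bN^d$ is a multi-index and each term is a rough integral, that is, a limit of compensated Riemann sums. Bellingeri \cite{Bel} developed the theory of quasi-geometric rough paths. He showed that every \emph{quasi-geometric bracket extension} induces a simple one, and he obtained \eqref{CV} with integrals indexed by words. We call \eqref{CV} the \emph{rough change of variable formula}. Both versions, \cite[Thm.~4.7 and 4.20]{Bel}, assume that $\gp\in C_b^{N+1}$.

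The Riemann sums in \eqref{CV} involve only $N$ derivatives, so the formula is a meaningful assertion for every $\gp\in C^N$. The classical estimates of \cite{Lyo} apply when $\gp$ has H\"older regularity strictly larger than $p$. Our purpose is to decide when the assertion is true. Write
\begin{equation}\label{Rk}
R_k(s,t)=\partial^k\gp(x_t)-\sum_{|m|\le N-|k|}\frac{\partial^{k+m}\gp(x_s)}{m!}(x_t-x_s)^m
\end{equation}
for the Taylor remainders along the path. We prove the following results.
\begin{itemize}
\item Formula \eqref{CV} holds for every bracket extension over $x$ as soon as
\begin{align}
\iint_{s<t}|R_k(s,t)|\,(t-s)^{|k|\gga-2}\,ds\,dt&<\infty &&(1\le|k|\le N),\label{introE}\\
\lim_{|\pi|\to0}\sum_{[s,t]\in\pi}\frac1{t-s}\int_s^t|R_k(s,r)|\,(r-s)^{|k|\gga}\,dr&=0 &&(0\le|k|\le N).\label{introL}
\end{align}
If $p\notin\bN$, these conditions are \emph{necessary and sufficient} for the formula to hold for $\gp(y+y')$, for all decompositions $x=y+y'$ and all bracket extensions over $(y,y')$. This is our main result, Theorem \ref{main}. Theorem \ref{fixed} is the corresponding statement without decompositions.

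\item Theorem \ref{universal} characterises, for non-integer $p>d$, the functions which have this property along all paths. It also treats the scalar formula itself. For instance, if $d=1$ and $1/3<\gga<1/2$, then \eqref{CV} holds for all rough paths if and only if $\gp''\circ x\in W^{1-2\gga,1}$ for every $\gga$-H\"older path $x$. For $p\notin\bN$, Corollary \ref{powers} gives the formula for $|\cdot|^p$ along every path, and for $|\cdot|^q$ with $N<q<p$ whenever $\int_0^1|x_t|^{q-p}dt<\infty$.

\item For all $\gga$ and $d$, Theorem \ref{modulus} identifies the moduli of continuity $\omega$ of $D^N\gp$ which guarantee \eqref{CV}. The condition is $\int_0^1\omega(r)r^{N-p-1}dr<\infty$, except when $d=1$ and $\gga\ge1/2$, where it is $\omega(r)=o(r^{p-N})$.
\end{itemize}
The decompositions $x=y+y'$ have a simple role. For $p\notin\bN$ and $|k|\ge2$, the path $\bX^k$ can be any $|k|\gga$-H\"older path, whereas for $|k|=1$ it is a coordinate of $x$. Decomposing $x$ frees the first-order terms as well. When $p$ is an integer, \eqref{introE}--\eqref{introL} remain sufficient but need not be necessary (Remark \ref{integer}). For those exponents we obtain the optimal modulus of continuity, but no characterisation of individual pairs $(\gp,x)$.

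The work that followed \cite{Bel} has mainly extended the algebraic scope of the formula. Ferrucci \cite{Fer} characterised quasi-geometric rough paths through their bracket extensions. Bellingeri, Ferrucci and Tapia \cite{BFT} found a canonical bracket extension and an intrinsic formula for solutions of rough differential equations. Our sufficient condition applies to that formula too, see Remark \ref{rde}. Li and Gao \cite{LG} treated reduced rough paths with jumps, again for $\gp\in C_b^{N+1}$.

Functions of lower regularity appear in the work of Cont and Perkowski \cite{CP} and of Cont and Jin \cite{CJ}. They give sufficient conditions of order $p$ for the convergence of a single Taylor sum along a prescribed sequence of partitions. In \eqref{CV}, by contrast, each integral must converge separately and along all partitions. Hinz, T\"olle and Viitasaari \cite{HTV1,HTV2} give sufficient conditions, in the spirit of Corollary \ref{powers}, for Young and second-level rough integrals defined by fractional calculus.

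The closest precedent for an exact criterion is the duality between $W^{1-\alpha,1}$ and $C^\alpha$, which Matsaev and Solomyak \cite{MS} realised through a modified Stieltjes integral. Our sufficiency proof is an endpoint sewing argument, related to that of Friz and Seeger \cite{FS}. Sewing under a Dini condition is due to Feyel, de La Pradelle and Mokobodzki \cite{FPM}, so the new content of Theorem \ref{modulus} is its sharpness.

Section \ref{sec2} recalls bracket extensions and reduces them to a linear object, which we call an integrator. In Section \ref{sec3} we determine when the Taylor polynomials of $\gp$ can be integrated against all integrators. Section \ref{sec4} applies this to formula \eqref{CV}, and Section \ref{sec5} deals with moduli of continuity.

\section{Bracket extensions and integrators}\label{sec2}
Throughout the paper $\gga$, $p$, $N$ and $x$ are as above, and $\gp\in C^N(\bR^d,\bR)$. We write $x_{st}=x_t-x_s$, we denote by $|I|$ the length of an interval and by $|\pi|$ the mesh of a partition. Constants in $\lesssim$ may depend on the fixed data, but not on times, intervals, partitions or test polynomials. Rough paths are specified only for $s\le t$, their other values being obtained by inversion.

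\subsection{Quasi-geometric and simple bracket extensions}
Consider the alphabet $\bA=\{k\in\bN^d\colon1\le|k|\le N\}$, which contains the canonical basis $e_1,\dots,e_d$. The weight of a word $w=k_1\cdots k_n$ is $\|w\|=\sum_i|k_i|$. The quasi-shuffle product \cite{Hof} has the empty word $\1$ as unit and satisfies
\[
vk\qsh wl=(v\qsh wl)k+(vk\qsh w)l+(v\qsh w)[k+l]\,,
\]
where $[k+l]$ is the letter $k+l$ if $|k+l|\le N$, and zero otherwise. Omitting the last term gives the shuffle product.

\begin{defn}
A \emph{quasi-geometric bracket extension} over $x$ is a family of linear forms $\bX_{st}$ on the span of the words of weight at most $N$, such that $\langle\bX_{st},\1\rangle=1$, $\langle\bX_{st},e_i\rangle=x^i_{st}$ and
\begin{gather*}
\langle\bX_{st},v\qsh w\rangle=\langle\bX_{st},v\rangle\langle\bX_{st},w\rangle\quad\text{if }\|v\|+\|w\|\le N\,,\\
\langle\bX_{st},w\rangle=\sum_{w=w'w''}\langle\bX_{su},w'\rangle\langle\bX_{ut},w''\rangle\,,\qquad|\langle\bX_{st},w\rangle|\lesssim(t-s)^{\|w\|\gga}\,.
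\end{gather*}
With the shuffle product in place of $\qsh$, one speaks of a \emph{weighted geometric rough path}.
\end{defn}

A \emph{simple bracket extension} over $x$, see \cite{Kel} or \cite[Def.~4.5]{Bel}, is a weighted branched rough path whose labels are the tuples $(i_1\cdots i_n)$, of weight $n\le N$, and which satisfies Kelly's bracket relation. It is invariant under permutations within each label, so its labels may be identified with letters of $\bA$. We only use its components
\[
Z^{m,k}_{st}=\langle\bX_{st},B^+_k(\bullet_1^{m_1}\cdots\bullet_d^{m_d})\rangle\,,\qquad k\in\bA,\quad|m|+|k|\le N\,,
\]
where $B_k^+$ grafts a forest onto a root labelled $k$. They stand for $\int_s^tx_{sr}^m\,d\bX^k_r$, and $Z^{0,e_i}_{st}=x^i_{st}$. The H\"older bounds, Chen's identity and the bracket relation read
\begin{gather}
|Z^{m,k}_{st}|\lesssim(t-s)^{(|m|+|k|)\gga}\,,\qquad
Z^{m,k}_{st}=Z^{m,k}_{su}+\sum_{l\le m}\binom ml x_{su}^{m-l}Z^{l,k}_{ut}\,,\label{Z1}\\
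x_{st}^m=\sum_{0\ne k\le m}\binom mk Z^{m-k,k}_{st}\qquad(1\le|m|\le N)\,.\label{Z2}
\end{gather}

\begin{defn}\label{holds}
We say that \emph{the formula holds} for $\gp$ and $\bX$ if, for all $s<t$ and all $k\in\bA$, the limit
\begin{equation}\label{riemann}
\int_s^t\partial^k\gp(x_r)\,d\bX^k_r=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\ \sum_{|m|\le N-|k|}\frac{\partial^{k+m}\gp(x_u)}{m!}Z^{m,k}_{uv}
\end{equation}
over partitions of $[s,t]$ exists in $\bR$, and \eqref{CV} is satisfied.
\end{defn}

These are the Riemann sums of \cite{Kel,Bel}. We shall use three known facts.

\begin{prop}\label{known}
\begin{itemize}
\item[a)] Every quasi-geometric bracket extension $\bX$ induces a simple one with the same Riemann sums. Its components are
\[
Z^{m,k}_{st}=\big\langle\bX_{st},(e_1^{\qsh m_1}\qsh\cdots\qsh e_d^{\qsh m_d})k\big\rangle\,.
\]
\item[b)] If $\bY$ is a weighted geometric rough path and $\log$ is Hoffman's logarithm, then $\bY\circ\log$ is a quasi-geometric bracket extension. For letters $k,l$ one has $\log k=k$ and $\log(kl)=kl-\frac12[k+l]$.
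\item[c)] Let $p\notin\bN$ and, for each $k\in\bA$, let $h^k$ be a real $|k|\gga$-H\"older path. Then there is a quasi-geometric bracket extension with $\langle\bX_{st},k\rangle=h^k_{st}$ for all $k\in\bA$.
\end{itemize}
\end{prop}

Part a) is \cite[Thm.~4.16 and Lem.~4.19]{Bel}, and part b) is \cite[Thm.~3.8]{Bel}. Part c) is \cite[Prop.~3.9]{Bel}, which rests on the Lyons--Victoir theorem \cite{LV} in the anisotropic form of \cite{TZ}. In view of a), we regard quasi-geometric bracket extensions as particular simple ones. Our positive results hold for all simple bracket extensions, and all our counterexamples are quasi-geometric.

\subsection{Integrators}
Let $\cP$ be the space of polynomials on $\bR^d$ of degree at most $N$. For $n\ge0$ and $I=[s,t]$ we define the seminorm
\[
\|P\|_{n,I}=\sum_{n\le|k|\le N}|\partial^kP(x_t)|\,|I|^{|k|\gga}\,.
\]
Taylor's formula for $\partial^kP$ and the H\"older continuity of $x$ give two properties, which we use without comment. First, replacing $x_t$ by $x_r$ with $r\in I$ gives a uniformly equivalent seminorm. Second, if $J$ meets $I$ and $|J|\lesssim|I|$, then $\|P\|_{n,J}\lesssim\|P\|_{n,I}$.

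\begin{defn}
Let $n\ge1$. An \emph{integrator of order $n$} over $x$ is a family of linear forms $\gL_I=\gL_{st}$ on $\cP$, indexed by the intervals $I=[s,t]\subset[0,1]$, such that
\[
\gL_{st}=\gL_{su}+\gL_{ut}\quad(s\le u\le t)\,,\qquad|\gL_I(P)|\lesssim\|P\|_{n,I}\,.
\]
\end{defn}

The bound says that $\gL$ vanishes on polynomials of degree less than $n$, and that $|\gL_{st}((\cdot-x_s)^m)|\lesssim(t-s)^{|m|\gga}$ for $|m|\le N$. An integrator of order $n+1$ is also of order $n$, and the only integrator of order $N+1$ is zero. The simplest integrator of order $1$ is
\[
\gL^0_{st}(P)=P(x_t)-P(x_s)\,.
\]

\begin{lem}\label{fromX}
Given a simple bracket extension over $x$ and $k\in\bA$, put
\[
\gL^k_{st}(P)=\sum_{|m|\le N-|k|}\frac{\partial^{k+m}P(x_s)}{m!}Z^{m,k}_{st}\,.
\]
Then $\gL^k$ is an integrator of order $|k|$, and $\sum_{k\in\bA}\gL^k/k!=\gL^0$.
\end{lem}
\begin{proof}
The bound follows from the first part of \eqref{Z1}. The form $\gL^k(P)$ depends only on $\partial^kP$, and for $\partial^kP=(\cdot-x_s)^m$ its additivity is the second part of \eqref{Z1}. The last identity, evaluated on $(\cdot-x_s)^m$, is \eqref{Z2}.
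\end{proof}

Let $T_s\in\cP$ be the Taylor polynomial of order $N$ of $\gp$ at $x_s$. It depends continuously on $s$. For an integrator $\gL$ we set
\[
S_\pi(\gL)=\sum_{[s,t]\in\pi}\gL_{st}(T_s)\,.
\]
The sum in \eqref{riemann} is exactly $S_\pi(\gL^k)$.

\section{Integration of Taylor polynomials}\label{sec3}
\subsection{Two conditions on the remainders}
Since $R_k(s,t)=\partial^k(T_t-T_s)(x_t)$, we have
\[
\rho_n(s,t):=\|T_t-T_s\|_{n,[s,t]}=\sum_{n\le|k|\le N}|R_k(s,t)|\,(t-s)^{|k|\gga}\,.
\]

\begin{defn}
For $0\le n\le N$ and $I=[s,t]$ let
\[
\cE_n(I)=\iint_{s<u<v<t}\frac{\rho_n(u,v)}{(v-u)^2}\,du\,dv\,,\qquad\ell_n(I)=\frac1{|I|}\int_I\rho_n(s,r)\,dr\,.
\]
We say that $(\gp,x)$ satisfies $(E_n)$ if $\cE_n([0,1])<\infty$. We say that it satisfies $(L_n)$ if $\sum_{I\in\pi}\ell_n(I)\to0$ as $|\pi|\to0$, where $\pi$ ranges over the partitions of $[0,1]$.
\end{defn}

Thus \eqref{introE} is $(E_1)$ and \eqref{introL} is $(L_0)$. By dominated convergence, $(E_n)$ implies that $\sum_{I\in\pi}\cE_n(I)\to0$. In the rest of this section $n$ is fixed and dropped from the notation. We also set
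\[
P_I=\frac1{|I|}\int_IT_r\,dr\,,\qquad\beta(I)=\frac1{|I|^2}\int_I\int_I\|T_u-T_v\|_I\,du\,dv\,.
\]

\begin{lem}\label{beta}
For every interval $I$,
\[
\beta(I)\lesssim\iint_{u,v\in I,\ v-u\ge|I|/8}\frac{\rho(u,v)}{(v-u)^2}\,du\,dv\le\cE(I)\,.
\]
\end{lem}
\begin{proof}
Given $u,v\in I$, the points $w\in I$ at distance at least $|I|/8$ from both form a set of measure at least $|I|/2$. Average the inequality $\|T_u-T_v\|_I\le\|T_u-T_w\|_I+\|T_w-T_v\|_I$ over this set, and integrate in $u$ and $v$. It remains to note that $\|\cdot\|_I\lesssim\|\cdot\|_J$ when $J\subset I$ and $|J|\ge|I|/8$.
\end{proof}

For $p\notin\bN$, let $C^p$ denote the functions in $C^N$ whose derivatives of order $N$ are locally $(p-N)$-H\"older. Within this class the second condition follows from the first.

\begin{lem}\label{EtoL}
Let $p\notin\bN$ and $\gp\in C^p$, and assume $(E_n)$. Then
\[
\lim_{|\pi|\to0}\sum_{I\in\pi}\sup_{u,v\in I}\|T_u-T_v\|_I=0\,.
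\]
In particular $(L_n)$ holds.
\end{lem}
\begin{proof}
We have $|R_k(u,v)|\lesssim|x_{uv}|^{p-|k|}\lesssim(v-u)^{1-|k|\gga}$. Fix $\theta\in(0,1)$. If $u,u'\in I$ and $|u-u'|\le\theta|I|$, it follows that $\|T_u-T_{u'}\|_I\lesssim\theta^{1-N\gga}|I|$. Averaging over $u'$ in a subinterval of length $\theta|I|$ containing $u$, we get
\[
\|T_u-P_I\|_I\lesssim\theta^{1-N\gga}|I|+\theta^{-1}\beta(I)\,.
\]
By Lemma \ref{beta}, the upper limit of the sum in the statement is $\lesssim\theta^{1-N\gga}$. Since $N\gga<1$, we conclude by letting $\theta\to0$.
\end{proof}

\subsection{Construction of the integral}
\begin{prop}\label{sewing}
Let $1\le n\le N$, assume $(E_n)$, and let $\gL$ be an integrator of order $n$. There is a continuous path $\cJ$ such that, for all $I=[s,t]$,
\begin{equation}\label{local}
|\cJ_{st}-\gL_{st}(T_s)|\lesssim\cE(I)+\ell(I)\,.
\end{equation}
If $(L_n)$ also holds, then $S_\pi(\gL)\to\cJ_{st}$ as $|\pi|\to0$, for partitions $\pi$ of $[s,t]$.
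\end{prop}
\begin{proof}
Put $\bar S_\pi=\sum_{J\in\pi}\gL_J(P_J)$. Call a partition $\delta$-regular if all its intervals have length in $[\delta,2\delta]$, and let $\pi,\pi'$ be $\delta$-regular partitions of $I$. By additivity,
\[
\bar S_\pi-\bar S_{\pi'}=\sum\gL_{J\cap J'}(P_J-P_{J'})\,,
\]
where the sum is over overlapping $J\in\pi$ and $J'\in\pi'$. Each term is $\lesssim\beta(J\cup J')$. The intervals $J\cup J'$ have length in $[\delta,4\delta]$ and bounded overlap. Lemma \ref{beta} therefore gives
\begin{equation}\label{regular}
|\bar S_\pi-\bar S_{\pi'}|\lesssim\iint_{u,v\in I,\ \delta/8\le v-u\le4\delta}\frac{\rho(u,v)}{(v-u)^2}\,du\,dv\,.
\end{equation}
Let $\pi_j$ be the partition of $I$ into $2^j$ equal parts. Both $\pi_{j-1}$ and $\pi_j$ are $2^{-j}|I|$-regular. Summing \eqref{regular} over $j$, we see that $\bar S_{\pi_j}$ has a limit $\cJ_{st}$, and that $|\cJ_{st}-\gL_I(P_I)|\lesssim\cE(I)$.

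Let $s<u<t$. For small $\delta$, each of $[s,u]$, $[u,t]$ and $[s,t]$ has a $\delta$-regular partition of this dyadic kind. Compare the union of the first two with the third by \eqref{regular}, and let $\delta\to0$. This gives $\cJ_{st}=\cJ_{su}+\cJ_{ut}$.

Finally, if $I^+$ is the right half of $I$, then
\[
\|P_I-T_s\|_I\le\|P_I-P_{I^+}\|_I+\|P_{I^+}-T_s\|_I\lesssim\beta(I)+\ell(I)\,.
\]
This proves \eqref{local}. The quantities $\gL_I(T_s)$, $\cE(I)$ and $\ell(I)$ tend to zero uniformly with $|I|$, so $\cJ$ is continuous. The last claim follows by summing \eqref{local} over $\pi$.
\end{proof}

\subsection{The converse}
We use Schur's theorem: a weakly Cauchy sequence in $\ell^1$ converges in norm, see \cite[Sec.~2.3]{AK}. The test integrators below are series of localised bumps, in the spirit of the Schauder expansions of \cite{GIP}.

\begin{prop}\label{converse}
Let $p\notin\bN$ and $1\le n\le N$. Suppose that, for every integrator $\gL$ of order $n$, the sums $S_\pi(\gL)$ over partitions of $[0,1]$ converge as $|\pi|\to0$. Then $(E_n)$ and $(L_n)$ hold.
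\end{prop}
\begin{proof}
\emph{Step 1: test integrators.} Let $\cF$ be a countable family of intervals such that, for each $j$, every point lies in at most three members of $\cF$ with length in $(2^{-j-1},2^{-j}]$. For each $I\in\cF$ let $g_I\colon[0,1]\to\cP^*$ be a Lipschitz function which vanishes outside $I$ and at its endpoints, and which satisfies
\[
|\dot g_I(r)(P)|\le\|P\|_I/|I|\,.
\]
Put $\gL^I_{st}=g_I(t)-g_I(s)$. This form vanishes on polynomials of degree less than $n$, and it is zero unless $I$ contains $s$ or $t$.

Let $\delta=t-s$ and $P=(\cdot-x_s)^m$ with $n\le|m|\le N$. If $I$ contains $s$ or $t$, then, since $n\ge1$,
\[
|\gL^I_{st}(P)|\le\min(1,\delta/|I|)\,\|P\|_I\lesssim\min(1,\delta/|I|)\,|I|^\gga\max(\delta,|I|)^{(|m|-1)\gga}\,.
\]
Because $|m|\gga<1$, we obtain
\[
\sum_{I\in\cF}|\gL^I_{st}(P)|\lesssim\delta^{(|m|-1)\gga}\sum_{2^{-j}\le\delta}2^{-j\gga}+\delta\sum_{2^{-j}>\delta}2^{j(1-|m|\gga)}\lesssim\delta^{|m|\gga}\,.
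\]
Hence $\sum_I\gep_I\gL^I$ is an integrator of order $n$ for every $\gep\in\ell^\infty(\cF)$. Moreover, the vector $(S_\pi(\gL^I))_I$ belongs to $\ell^1(\cF)$ for every $\pi$.

By hypothesis, these vectors are weakly Cauchy along any sequence of partitions with vanishing mesh. Since $T$ is continuous, their $I$-th coordinate tends to $a_I=\int_I\dot g_I(r)(T_r)\,dr$. Schur's theorem yields
\begin{equation}\label{schur}
\sum_{I\in\cF}|a_I|<\infty\,,\qquad\lim_{|\pi|\to0}\sum_{I\in\cF}|S_\pi(\gL^I)-a_I|=0\,.
\end{equation}
To choose the $g_I$, we associate with $Q\in\cP$ and $I=[s,t]$ the linear form
\[
\xi_{I,Q}(P)=\sum_{n\le|k|\le N}\operatorname{sgn}(\partial^kQ(x_t))\,\partial^kP(x_t)\,|I|^{|k|\gga}\,.
\]
It satisfies $|\xi_{I,Q}(P)|\le\|P\|_I$ and $\xi_{I,Q}(Q)=\|Q\|_I$.

\emph{Step 2: proof of $(E_n)$.} Let $\cF$ consist of the intervals $[i2^{-j},(i+2)2^{-j}]\subset[0,1]$, with $j\ge1$. On $I\in\cF$ take
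\[
\dot g_I(r)=\frac1{2|I|}\Big(\xi_{I,T_r-P_I}-\frac1{|I|}\int_I\xi_{I,T_u-P_I}\,du\Big)\,.
\]
Both $\dot g_I$ and $T-P_I$ have mean zero on $I$, so
\[
a_I=\frac1{2|I|}\int_I\|T_r-P_I\|_I\,dr\ge\frac{\beta(I)}4\,.
\]
Thus $\sum_{I\in\cF}\beta(I)<\infty$. A pair $u<v$ with $2^{-j-1}<v-u\le2^{-j}$, $j\geq1$, lies in some $I\in\cF$ of length $2^{1-j}$, and then $\rho(u,v)(v-u)^{-2}\lesssim|I|^{-2}\|T_u-T_v\|_I$. The pairs with $v-u>1/2$ contribute a finite amount. This proves $(E_n)$.

\emph{Step 3: proof of $(L_n)$.} If $(L_n)$ fails, there are $c>0$ and partitions $\pi_j$ with vanishing mesh such that $\sum_{I\in\pi_j}\ell(I)\ge c$. We may assume that $|\pi_{j+1}|$ is at most half the smallest length in $\pi_j$. Then Step 1 applies to $\cF=\bigcup_j\pi_j$.

In the middle third of each $I=[s,t]\in\cF$ choose a point $u_I$ such that $|I|^{-1}\int_I\|T_r-T_{u_I}\|_I\,dr\le3\beta(I)$. Then
\begin{equation}\label{ellbound}
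\ell(I)\lesssim\beta(I)+\|T_s-T_{u_I}\|_I\,.
\end{equation}
For $r\in I$ take $g_I(r)=|I|^{-1}\min(r-s,t-r)\,\xi_{I,T_s-T_{u_I}}$. Let $\pi_j'$ be obtained from $\pi_j$ by adding the points $u_I$, $I\in\pi_j$. For $I\in\pi_j$ we have
\[
S_{\pi_j}(\gL^I)=0\,,\qquad S_{\pi_j'}(\gL^I)=g_I(u_I)(T_s-T_{u_I})\ge\tfrac13\|T_s-T_{u_I}\|_I\,.
\]
Applying \eqref{schur} to both sequences of partitions gives $\sum_{I\in\pi_j}\|T_s-T_{u_I}\|_I\to0$. By Step 2 and Lemma \ref{beta}, also $\sum_{I\in\pi_j}\beta(I)\to0$. In view of \eqref{ellbound}, this contradicts the choice of the $\pi_j$.
\end{proof}

\section{Rough change of variable formula}\label{sec4}
\subsection{A necessary and sufficient condition}
Proposition \ref{sewing} gives the existence of the integrals in \eqref{CV}. The next lemma says when their sum has the right value.

\begin{lem}\label{value}
Assume $(E_1)$ and $(L_1)$, and let $\cJ$ be the integral associated with $\gL^0$ by Proposition \ref{sewing}. Then $U_t=\gp(x_t)-\cJ_t$ is constant if and only if $(L_0)$ holds.
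\end{lem}
\begin{proof}
We have $U_{sr}-R_0(s,r)=\gL^0_{sr}(T_s)-\cJ_{sr}$. If we choose one point $r$ in each interval $[s,t]$ of $\pi$, the intervals $[s,r]$ belong to a partition of mesh at most $|\pi|$. So \eqref{local} gives
\[
\lim_{|\pi|\to0}\sum_{[s,t]\in\pi}\ \sup_{r\in[s,t]}|U_{sr}-R_0(s,r)|=0\,.
\]
Therefore $(L_0)$ is equivalent to
\begin{equation}\label{Uflat}
\lim_{|\pi|\to0}\sum_{[s,t]\in\pi}\frac1{t-s}\int_s^t|U_{sr}|\,dr=0\,.
\end{equation}
This holds if $U$ is constant. For the converse we use a standard argument, cf.\ \cite{Bre}. Averaging \eqref{Uflat} over the grids $a+\delta\bZ$, $a\in(0,\delta)$, gives
\[
\lim_{\delta\to0}\delta^{-2}\int_0^{1-\delta}\int_0^\delta|U_{s+r}-U_s|\,dr\,ds=0\,.
\]
For $\zeta\in C_c^\infty(0,1)$, the quantity $\delta^{-2}\int\int_0^\delta\zeta(s)(U_{s+r}-U_s)\,dr\,ds$ tends to $-\frac12\int\zeta'U$. Hence $U'=0$ in the sense of distributions. Since $U$ is continuous, it is constant.
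\end{proof}

\begin{thm}\label{main}
Let $\gga\in(0,1)$, let $x\colon[0,1]\to\bR^d$ be $\gga$-H\"older and let $\gp\in C^N(\bR^d,\bR)$. Consider the following statements.
\begin{itemize}
\item[a)] The pair $(\gp,x)$ satisfies $(E_1)$ and $(L_0)$.
\item[b)] For every $d'\ge1$, every linear map $A\colon\bR^{d'}\to\bR^d$ and every $\gga$-H\"older path $\tilde x$ with $A\tilde x=x$, the formula holds for $\gp\circ A$ and every simple bracket extension over $\tilde x$.
\item[c)] For all $\gga$-H\"older paths $y,y'$ with $y+y'=x$, the formula holds for $(z,z')\mapsto\gp(z+z')$ and every quasi-geometric bracket extension over $(y,y')$.
\end{itemize}
Then a) implies b), and b) implies c). If $1/\gga\notin\bN$, the three statements are equivalent.
\end{thm}
\begin{proof}
In the setting of b), the Taylor polynomial of $\gp\circ A$ at $\tilde x_s$ is $T_s\circ A$. Let $\gL^k$ be the integrators over $\tilde x$ given by Lemma \ref{fromX}, and put
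\begin{equation}\label{push}
\tilde\gL^k(P)=\gL^k(P\circ A)\,.
\end{equation}
By the chain rule, $\tilde\gL^k$ is an integrator of order $|k|$ over $x$. Moreover $\sum_k\tilde\gL^k/k!=\gL^0$, and the Riemann sums for $\gp\circ A$ are the $S_\pi(\tilde\gL^k)$. Under a) they converge by Proposition \ref{sewing}, and Lemma \ref{value} gives the identity \eqref{CV}. So a) implies b), of which c) is a special case.

Now let $p\notin\bN$, assume c), and put $A(z,z')=z+z'$. We show by downward induction on $n$ that $S_\pi(\gL)$ converges for every integrator $\gL$ of order $n\ge1$. The induction is a linear analogue of the parametrisation of rough paths by H\"older functions in \cite{TZ}. The case $n=N+1$ is trivial.

Let $\gL$ have order $n\le N$. For $k\in\bN^d$ with $|k|=n$, put $h^k_t=\gL_{0t}(z^k/k!)$. Since $\gL$ vanishes on polynomials of lower degree, $h^k_{st}=\gL_{st}((z-x_s)^k/k!)$. Hence $h^k$ is $n\gga$-H\"older. Set
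\[
y=(h^{e_1},\dots,h^{e_d})\ \text{ if }n=1\,,\qquad y=x\ \text{ if }n\ge2\,,\qquad y'=x-y\,.
\]
By Proposition \ref{known} c), there is a quasi-geometric bracket extension $\bX$ over $(y,y')$ such that $\langle\bX_{st},(k,0)\rangle=h^k_{st}$ whenever $|k|=n$. The corresponding integrators \eqref{push} satisfy
\[
\tilde\gL^{(k,0)}_{st}(z^l/l!)=\delta_{kl}\,h^k_{st}\qquad(|k|=|l|=n)\,.
\]
Therefore $\gL-\sum_{|k|=n}\tilde\gL^{(k,0)}$ vanishes on polynomials of degree at most $n$, and so it is an integrator of order $n+1$. Its sums converge by the induction hypothesis, and those of each $\tilde\gL^{(k,0)}$ converge by c). This completes the induction.

Proposition \ref{converse} now gives $(E_1)$ and $(L_1)$. At least one extension as in c) exists, and the identity \eqref{CV} for it says that the path $U$ of Lemma \ref{value} is constant. Hence $(L_0)$ holds.
\end{proof}

Without substitutions, the same argument describes how the validity of the formula depends on the extension. For $p<2$ there is only one extension over $x$, so we assume $p>2$.

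\begin{thm}\label{fixed}
Let $p>2$ and $p\notin\bN$. The following statements are equivalent.
\begin{itemize}
\item[a)] $(E_2)$ and $(L_2)$ hold, and the formula holds for $\gp$ and one simple bracket extension over $x$.
\item[b)] The formula holds for $\gp$ and every simple bracket extension over $x$.
\item[c)] The formula holds for $\gp$ and every quasi-geometric bracket extension over $x$.
\end{itemize}
If $d=1$, the last condition in a) can be replaced by the requirement that $\sum_{[u,v]\in\pi}R_0(u,v)\to0$ as $|\pi|\to0$, on every subinterval of $[0,1]$.
\end{thm}
\begin{proof}
Assume a). By Proposition \ref{sewing}, the sums of every integrator of order $2$ converge. This covers $\gL^k$ for $|k|\ge2$ and any extension. It also covers the difference between the integrators $\gL^{e_i}$ of two extensions, because these agree on affine functions. So all the integrals exist for every extension. The right-hand side of \eqref{CV} is $\lim S_\pi(\gL^0)$, which does not depend on the extension. This proves b), and b) implies c).

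Assume c). For $n\ge2$, the induction in the proof of Theorem \ref{main} can be carried out with an extension over $x$ itself satisfying $\langle\bX_{st},k\rangle=h^k_{st}$ for $|k|=n$. Proposition \ref{converse} then gives $(E_2)$ and $(L_2)$. An extension exists by Proposition \ref{known} c), so a) holds.

If $d=1$, the integrator $\gL^{e_1}-\gL^0$ has order $2$. Under $(E_2)$ and $(L_2)$ the formula is therefore equivalent to $S_\pi(\gL^0)\to\gp(x_t)-\gp(x_s)$ on every $[s,t]$. This is the stated requirement.
\end{proof}

\begin{rk}\label{rde}
Conditions $(E_1)$ and $(L_0)$ allow one to extend other It\^o formulae from polynomials to $\gp$. Let $\Xi^j_I$ be finitely many families of linear forms on $\cP$ with $|\Xi^j_I(P)|\lesssim\|P\|_{1,I}$. Suppose that, for some $\gep>0$ and each $P\in\cP$, there are additive functions $\gL^j_I(P)=\Xi^j_I(P)+O(|I|^{1+\gep})$ whose sum is $\gL^0_I(P)$. The $\gL^j(P)$ are unique, hence linear in $P$ and zero on constants, so the $\gL^j$ are integrators of order $1$. By Proposition \ref{sewing} and Lemma \ref{value}, the sums $\sum_{[s,t]\in\pi}\Xi^j_{st}(T_s)$ converge, and their limits add up to the increment of $\gp(x)$.

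This applies to the formulae of \cite{Kel,BFT} for the solution $x$ of a rough differential equation with smooth vector fields. In each of their terms, a differential operator of order at most $n$ without constant term is integrated against a component of weight $n$, which gives the required bound on $\Xi^j$.
\end{rk}

\begin{rk}\label{integer}
The assumption $p\notin\bN$ cannot be removed from the last assertion of Theorem \ref{main}. Take $\gga=1/2$, $d=1$ and $x_t=t$. For any integrator $\gL$, the path $h_t=\gL_{0t}(z)$ is $1/2$-H\"older. By additivity,
\[
\gL_{st}((z-s)^2/2)=\int_s^t(r-s)\,dh_r+\bar h_{st}
\]
for some Lipschitz path $\bar h$. So $S_\pi(\gL)$ tends to $\int\gp'\,dh+\int\gp''\,d\bar h$, and b) holds for every $\gp\in C^2$. On the other hand, $(E_1)$ requires $\iint|\gp''(t)-\gp''(s)|\,|t-s|^{-1}ds\,dt<\infty$. This integral is unbounded on the family $\gp''(t)=\cos(\lambda t)$, so by Baire's theorem it is infinite for some continuous $\gp''$.
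\end{rk}

\subsection{Functions for which the formula holds along every path}
When the formula is required along all paths, the conditions on partitions can be dropped in the cases below. The reason is the following lemma.

\begin{lem}\label{Cp}
Let $p\notin\bN$. If $(E_N)$ holds along every $\gga$-H\"older path, then $\gp\in C^p$.
\end{lem}
\begin{proof}
Suppose that $f=\partial^k\gp$, with $|k|=N$, is not $(p-N)$-H\"older on some ball. By compactness there are points $a$ and $a_j\ne a_j'$, $j\ge1$, such that
\[
|a_j-a|\le2^{-j}\,,\qquad\tau_j:=|a_j-a_j'|^p\le2^{-j-3}\,,\qquad|f(a_j)-f(a_j')|\ge2^j\tau_j^{1-N\gga}\,.
\]
Put $x_0=a$ and define $x$ on $[2^{-j},2^{1-j}]$ as follows. During the first half, $x$ moves linearly from $a_{j+1}$ to $a_j$. During the second half it performs as many cycles as fit, and then rests at $a_j$. A cycle has four phases of duration $\tau_j$: rest at $a_j$, move linearly to $a_j'$, rest at $a_j'$, move linearly back.

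The $\gga$-H\"older constants on these intervals are uniformly bounded. Since the lengths decrease geometrically, $x$ is $\gga$-H\"older on $[0,1]$. The two resting phases of a cycle contribute $\gtrsim\tau_j^2\cdot2^j\tau_j^{1-N\gga}\cdot\tau_j^{N\gga-2}=2^j\tau_j$ to $\cE_N([0,1])$. For each $j$ there are $\gtrsim2^{-j}/\tau_j$ cycles. Hence $(E_N)$ fails along $x$.
\end{proof}

\begin{thm}\label{universal}
Let $p\notin\bN$ and $\gp\in C^N(\bR^d,\bR)$.
\begin{itemize}
\item[i)] Suppose that $p>d$. Statement b) of Theorem \ref{main} holds for every $\gga$-H\"older path $x$ if and only if $(E_1)$ holds along every such path.
\item[ii)] Suppose that $d=1$ and $p>2$. The formula holds for $\gp$ and every simple, or equivalently every quasi-geometric, bracket extension over every $\gga$-H\"older path if and only if $(E_2)$ holds along every such path.
\end{itemize}
In both cases these conditions imply that $\gp\in C^p$.
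\end{thm}
\begin{proof}
Necessity follows from Theorems \ref{main} and \ref{fixed}. Conversely, Lemmas \ref{Cp} and \ref{EtoL} give $\gp\in C^p$, together with $(L_1)$ in case i) and $(L_2)$ in case ii).

In case i) we must show that the path $U$ of Lemma \ref{value} is constant. We have $U_{st}=\lim\sum_{[u,v]\in\pi}R_0(u,v)$ and $|R_0(u,v)|\lesssim|x_{uv}|^p$. So it suffices to show that every interval $[s,t]$ has partitions for which $\sum|x_{uv}|^p$ is arbitrarily small, since we can then refine any given partition in this way. This is a variant of an observation of Freedman \cite{Fre}.

Cover the range of $x$ by $O(\gep^{-d})$ open balls of radius $\gep$, and put $t_0=s$. If $t_i<t$, choose a ball containing $x_{t_i}$, and let $t_{i+1}>t_i$ be the supremum of the times $r\le t$ at which $x_r$ lies in this ball. No ball is chosen twice. We thus reach $t$ in $O(\gep^{-d})$ steps, each with an increment of size at most $2\gep$. The resulting sum is $O(\gep^{p-d})$, as required.

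In case ii), the segment between $x_s$ and $x_t$ is contained in $x([s,t])$. Hence, for $I=[s,t]$,
\[
|R_0(s,t)|\lesssim|I|^{N\gga}\sup_{u\in I}|\gp^{(N)}(x_u)-\gp^{(N)}(x_s)|\le\sup_{u\in I}\|T_u-T_s\|_{2,I}\,.
\]
Lemma \ref{EtoL} and the last assertion of Theorem \ref{fixed} conclude the proof.
\end{proof}

The criterion also applies to functions at or below the critical regularity.

\begin{cor}\label{powers}
Let $p\notin\bN$, $N<q\le p$ and $\gp(z)=|z|^q$. If $q<p$, assume that $\int_0^1|x_t|^{q-p}dt<\infty$. Then the formula holds for $\gp$ and every simple bracket extension over $x$.
\end{cor}
\begin{proof}
Put $g(D,\lambda)=\lambda^ND^{q-N}\min(1,\lambda/D)$ and $g(0,\lambda)=0$. Let $\lambda=(t-s)^\gga$ and $D=\max(|x_s|,|x_t|)$. By homogeneity, the oscillation of the $N$-th derivatives of $\gp$ on the segment from $x_s$ to $x_t$ is $\lesssim D^{q-N}\min(1,\lambda/D)$. Taylor's formula gives
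\[
\rho_0(s,t)\lesssim g(|x_s|,(t-s)^\gga)+g(|x_t|,(t-s)^\gga)\,.
\]
Since $N\gga<1<(N+1)\gga$, we have $\int_0^\infty g(D,\delta^\gga)\delta^{-2}d\delta=CD^{q-p}$ for $D>0$. This proves $(E_0)$. If $q=p$, Lemma \ref{EtoL} gives $(L_0)$.

Let $q<p$. For an interval $I$, put $\lambda=|I|^\gga$ and $D=\max_I|x|$. Either $D\lesssim\lambda$, or $|x|\ge D/2$ on $I$. In both cases the bound on $\rho_0$ gives
\[
\ell_0(I)\lesssim\lambda^{N+1}(\lambda+D)^{q-N-1}\le\int_I|x_r|^{q-p}\min(1,\lambda/|x_r|)^{N+1-p}\,dr\,.
\]
So $(L_0)$ follows by dominated convergence, and Theorem \ref{main} applies.
\end{proof}

For example, let $x$ be a fractional Brownian motion of Hurst index $H>\gga$, with $p\notin\bN$. Since $p-q<1$, the function $\bE|x_t|^{q-p}=Ct^{H(q-p)}$ is integrable. So for any $q\in(N,p]$, almost surely, the formula holds for $|\cdot|^q$ and all bracket extensions over $x$ at once.

\section{Optimal moduli of continuity}\label{sec5}
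A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We write $\gp\in C^{N,\omega}$ if each derivative $f$ of order $N$ of $\gp$ satisfies $|f(a)-f(a')|\lesssim\omega(|a-a'|)$ on every compact set. For a compact interval $K$, the Banach space of functions on $K$ with such a bound is denoted by $C^\omega(K)$. The relevant Dini condition is
\begin{equation}\label{dini}
\int_0^1\omega(r)\,r^{N-p-1}\,dr<\infty\,.
\end{equation}

We use two elementary tools. The first is a consequence of Baire's theorem: a lower semicontinuous seminorm on a Banach space, with values in $[0,\infty]$, is bounded if it is finite everywhere.

The second is a decomposition of $\omega$. Given $b>1$, let $\tilde\omega$ agree with $\omega$ at $0$ and at the points $b^{-j}$, $j\ge0$, be affine between consecutive points, and be constant on $[1,\infty)$. Then $\tilde\omega$ is concave, $\tilde\omega\le\omega$, and $\omega\le b\tilde\omega$ on $[0,1]$. Let $b^jc_j\ge0$ be the drop in the slope of $\tilde\omega$ at $b^{-j}$. Then
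\begin{equation}\label{cj}
\sum_{j\ge0}c_j\min(1,b^jr)=\tilde\omega(r)\le\omega(r)\,.
\end{equation}
Integrating term by term, we see that if \eqref{dini} fails, then
\begin{equation}\label{diverge}
\sum_jc_j\,b^{j(p-N)}=\infty\quad\text{if }p\notin\bN\,,\qquad\sum_jj\,c_j=\infty\quad\text{if }p\in\bN\,.
\end{equation}

\subsection{Non-integer exponents}
In this case lacunary series suffice, as in Young's classical counterexample \cite{You}. Fix an even integer $B$ with $B^{1-\gga}\ge3$, put $b=B^\gga$, and consider the $\gga$-H\"older path
\[
y_t=\sum_{j\ge0}b^{-j}\dist(B^jt,2\bZ)\,.
\]
Let $s<t$ be consecutive points of $B^{-j}\bZ$. Between $s$ and $t$ the $j$-th term changes by $\pm b^{-j}$, the later terms do not change, and the earlier ones change by at most $b^{-j}\sum_{i\ge1}(b/B)^i\le b^{-j}/2$. Hence
\begin{equation}\label{takagi}
\tfrac12\le b^j|y_{st}|\le\tfrac32\,.
\end{equation}

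\begin{prop}\label{nonint}
Let $p\notin\bN$, and suppose that $p>2$ or $d\ge2$. If \eqref{dini} fails, then the formula fails for some $\gp\in C^{N,\omega}(\bR^d)$ and some quasi-geometric bracket extension.
\end{prop}
\begin{proof}
Let $K=y([0,1])$. By Fatou's lemma, the seminorm
\[
\cN(f)=\iint_{s<t}|f(y_t)-f(y_s)|\,(t-s)^{N\gga-2}\,ds\,dt
\]
is lower semicontinuous on $C^\omega(K)$. Fix a small $\eta\in(0,1/4)$ and put
\[
V_j=\bigcup_{0\le i<B^j}[iB^{-j},(i+\eta)B^{-j}]\times[(i+1-\eta)B^{-j},(i+1)B^{-j}]\,.
\]
These sets are disjoint and have measure $\eta^2B^{-j}$. By \eqref{takagi} and H\"older continuity, $1/4\le b^j|y_{st}|\le2$ on $V_j$ if $\eta$ is small enough.

Let $\gep_j$ be independent uniform signs and $f_\gep(z)=\sum_j\gep_jc_j\exp(\mathrm ib^jz)$. By \eqref{cj}, the real and imaginary parts of $f_\gep$ are bounded in $C^\omega(K)$, uniformly in $\gep$. For $(s,t)\in V_j$,
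\[
\bE|f_\gep(y_t)-f_\gep(y_s)|\ge c_j|\exp(\mathrm ib^jy_{st})-1|\gtrsim c_j\,.
\]
So $\bE\cN(f_\gep)\gtrsim\sum_jc_jB^{j(1-N\gga)}$, which is infinite by \eqref{diverge}. Thus $\cN$ is unbounded, and $\cN(f)=\infty$ for some real $f\in C^\omega(K)$.

Extend $f$ by constants and choose $F$ with $F^{(N)}=f$. Then $(E_N)$ fails for $(F,y)$. If $p>2$, apply Theorem \ref{fixed} to $\gp(z)=F(z_1)$ and $x=(y,0,\dots,0)$. If $p<2$ and $d\ge2$, Theorem \ref{main} provides a path in $\bR^2$ along which the formula fails for $F(z_1+z_2)$. We complete it with zero coordinates.
\end{proof}

\begin{prop}\label{young}
Let $d=1$ and $p<2$. If $\omega(r)$ is not $o(r^{p-1})$ as $r\to0$, then the formula fails along $y$ for some $\gp\in C^{1,\omega}(\bR)$.
\end{prop}
\begin{proof}
Put $\sigma=p-1\in(0,1)$. We have $\omega(b^{-j})\gtrsim b^{-j\sigma}$ for all $j$ in an infinite set $\Gamma$ of positive integers, whose gaps may be taken as large as we wish. Let $f(z)=\sum_{j\in\Gamma}b^{-j\sigma}\exp(\mathrm ib^jz)$. Summing two geometric series and using concavity, we get
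\[
\sum_{j\in\Gamma}b^{-j\sigma}\min(1,b^jr)\lesssim\sup_{j\in\Gamma}\omega(b^{-j})\min(1,b^jr)\le\omega(r)\,.
\]
So $f$ has modulus $\lesssim\omega$. If the gaps are large enough, \eqref{takagi} shows that $|f(y_t)-f(y_s)|\gtrsim b^{-j\sigma}$ for consecutive points $s,t$ of $B^{-j}\bZ$ and $j\in\Gamma$, because the $j$-th term dominates all the others together.

Consider the sum $\sum f(y_s)y_{st}$ over this grid. Removing an odd-numbered point $u$, with neighbours $s$ and $t$, changes it by $-(f(y_u)-f(y_s))y_{ut}$. This has modulus $\gtrsim b^{-jp}=B^{-j}$. There are $B^j/2$ such points, and their effects add up. Removing a suitable subset therefore changes the sum by $\gtrsim1$, while the mesh stays at most $2B^{-j}$. So the Riemann sums diverge for $\gp'=\operatorname{Re}f$ or for $\gp'=\operatorname{Im}f$.
\end{proof}

\subsection{Integer exponents}
Now let $p=N\ge2$. Proposition \ref{known} c) is no longer available, so the extension has to be built by hand. Moreover $\sum_jc_j<\infty$, and by \eqref{diverge} we need the $j$-th block of the function to act on about $j$ scales at once. We achieve this with a path whose occupation measure is singular.

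\begin{lem}\label{lift}
Let $p=N$, and suppose that $N\ge3$, or that $N=2$ and $d\ge2$. Let $y$ and $h$ be real paths, respectively $\gga$-H\"older and $(1-\gga)$-H\"older, and let $W$ satisfy
\begin{equation}\label{area}
W_{st}=W_{su}+W_{ut}+y_{su}h_{ut}\,,\qquad|W_{st}|\lesssim t-s\,.
\end{equation}
Let $G\in C^{1,\omega}(\bR)$. Then there are $\gp\in C^{N,\omega}(\bR^d)$, a quasi-geometric bracket extension and a letter $k$ for which the sums in \eqref{riemann} are
\begin{equation}\label{Gsums}
\sum_{[s,t]\in\pi}\big(G(y_s)h_{st}+G'(y_s)W_{st}\big)\,.
\end{equation}
\end{lem}
\begin{proof}
Choose $F$ with $F^{(N-1)}=G$. If $N\ge3$, take $x=(y,0,\dots,0)$, $\gp(z)=F(z_1)$ and $k=(N-1)e_1$. Let $\bY_{st}$ take the value $y_{st}^j/j!$ on the word made of $j$ letters $e_1$, and set
\[
\langle\bY_{st},k\rangle=h_{st}\,,\qquad\langle\bY_{st},e_1k\rangle=W_{st}\,,\qquad\langle\bY_{st},ke_1\rangle=y_{st}h_{st}-W_{st}\,.
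\]
These are all the words of weight at most $N$ in the letters $e_1$ and $k$. Let $\bY$ vanish on the other words. Then $\bY$ is a weighted geometric rough path. By Proposition \ref{known} b), $\bY\circ\log$ is a quasi-geometric bracket extension with $Z^{0,k}_{st}=h_{st}$ and $Z^{e_1,k}=W$, as required.

If $N=2$, the same values, together with $h_{st}^2/2$, define a geometric rough path over $(y,h)$. Take its linear image over $x=(h,y-h,0,\dots,0)$, and give the value zero to the letters of weight $2$. This is a quasi-geometric bracket extension with $Z^{e_1,e_1}+Z^{e_2,e_1}=W$. Now take $\gp(z)=F(z_1+z_2)$ and $k=e_1$.
\end{proof}

\begin{prop}\label{int}
Let $p=N$, and suppose that $N\ge3$, or that $N=2$ and $d\ge2$. If \eqref{dini} fails, then the formula fails for some $\gp\in C^{N,\omega}(\bR^d)$ and some quasi-geometric bracket extension.
\end{prop}
\begin{proof}
\emph{Step 1: the path.} Put $M=3^N$. By the contraction principle there is a unique continuous $y\colon[0,1]\to[0,1]$ with $y_0=0$, $y_1=1$ and, for $\tau\in[0,1]$,
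\[
3\,y_{(i-1+\tau)/M}=\begin{cases}y_\tau&\text{if }i=1,\\ 1+y_\tau&\text{if $1<i<M$ and $i$ is even},\\ 1+y_{1-\tau}&\text{if $1<i<M$ and $i$ is odd},\\ 2+y_\tau&\text{if }i=M.\end{cases}
\]
It maps each $M$-adic interval $I$ of generation $j$ onto a triadic interval $Q(I)$ of length $3^{-j}=|I|^\gga$. Hence $y$ is $\gga$-H\"older.

Let $\mu$ be the image of Lebesgue measure under $y$. Under $\mu$ the ternary digits are independent, with probabilities $(\mu_0,\mu_1,\mu_2)=(1,M-2,1)/M$. The image of normalised Lebesgue measure on $I$ is the normalised restriction of $\mu$ to $Q(I)$, which is a rescaled copy of $\mu$. The intervals $I$ with $Q(I)=Q$ have total length $\mu(Q)$.

\emph{Step 2: a necessary condition.} The functions $1$, $z$ and $\1_{[2/3,1]}$ are linearly independent in $L^1(\mu)$ on $[0,1/3]\cup[2/3,1]$. So there is a bounded measurable function $\chi$, vanishing on the middle third, such that
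\[
\int\chi\,d\mu=\int z\chi(z)\,d\mu(z)=0\,,\qquad\int_{[2/3,1]}\chi\,d\mu=1\,.
\]
Let $\chi_Q$ be $\chi$ transported to $Q$ by the increasing affine map. Put $g_I(r)=|I|^{-\gga}\chi_{Q(I)}(y_r)$ for $r\in I$, and $g_I=0$ elsewhere. Then $\int g_I=\int yg_I=0$. For a bounded family $(\gep_I)$ indexed by the $M$-adic intervals, define
\[
h_{st}=\sum_I\gep_I\int_s^tg_I(r)\,dr\,,\qquad W_{st}=\sum_I\gep_I\int_s^ty_{sr}\,g_I(r)\,dr\,.
\]
Only the intervals containing $s$ or $t$ contribute. With $\delta=t-s$, the sum over these intervals of $\int_s^t|g_I|\lesssim\min(\delta,|I|)|I|^{-\gga}$ is $\lesssim\delta^{1-\gga}$. So both series converge absolutely, $h$ is $(1-\gga)$-H\"older, and \eqref{area} holds.

Suppose that the formula holds for all $\gp\in C^{N,\omega}$ and all quasi-geometric bracket extensions. Let $f\in C^\omega([0,1])$, extended by constants, and let $G(z)=\int_0^zf$. By Lemma \ref{lift}, the sums \eqref{Gsums} converge for every bounded family $(\gep_I)$. The coefficient of $\gep_I$ in these sums tends to $\int G(y_r)g_I(r)\,dr$. By Schur's theorem,
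\[
\cN(f):=\sum_I\Big|\int_0^1G(y_r)g_I(r)\,dr\Big|<\infty\,.
\]
This seminorm is lower semicontinuous, hence bounded on $C^\omega([0,1])$. Grouping the intervals $I$ according to $Q(I)$, we obtain
\begin{equation}\label{aQ}
\sum_Q|a_Q(f)|\lesssim\|f\|_{C^\omega}\,,\qquad\text{where }a_Q(f)=\frac1{|Q|}\int_QG\,\chi_Q\,d\mu\,.
\end{equation}

\emph{Step 3: separation of the scales.} Let $w_j>0$ be the probability density equal to $\mu(Q)/|Q|$ on each triadic interval $Q$ of generation $j$, and let $\Sigma_l=w_0+\dots+w_l$. As in Kakutani's computation \cite{Kak}, independence of the digits gives
\[
\int_0^1\sqrt{w_iw_j}=\kappa^{|i-j|}\,,\qquad\kappa=\sum_{a=0}^2\sqrt{\mu_a/3}\,.
\]
Here $\kappa<1$, because $M\ge9$ and so the $\mu_a$ are not all equal. Hence $\int\sqrt{w_j\Sigma_l}\le2/(1-\kappa)$.

Let $Q^*$ be the middle third of $Q$, and let $D_j$ be the union of the $Q^*$ over generation $j$. By H\"older's inequality,
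\[
\frac13=\int_{D_j}w_j\le\Big(\int_{D_j}\frac{w_j^2}{\Sigma_l}\Big)^{1/3}\Big(\int_0^1\sqrt{w_j\Sigma_l}\Big)^{2/3}\,.
\]
Therefore, uniformly in $j$ and $l$,
\begin{equation}\label{hellinger}
\int_{D_j}\frac{w_j^2}{\Sigma_l}\gtrsim1\,.
\end{equation}

\emph{Step 4: the function.} Take the coefficients $c_l$ of \eqref{cj} with $b=3$, and let $\theta_l(z)=\dist(3^lz,\bZ)$. For $Q$ of generation $j$, put
\[
f_Q=\1_{Q^*}\sum_{l>j}c_l\,\theta_l\,\frac{w_j}{\Sigma_l}\,.
\]
Let $f_\gep=\sum_Q\gep_Qf_Q$, where the $\gep_Q$ are independent uniform signs. Then $f_\gep=\sum_lc_l\theta_lv_l$, where $v_l$ is constant, of modulus at most $1$, on each open triadic interval of generation $l$. Since $\theta_l$ vanishes at the endpoints of these intervals, $\theta_lv_l$ is $3^l$-Lipschitz and bounded by $1/2$. By \eqref{cj}, the functions $f_\gep$ are uniformly bounded in $C^\omega([0,1])$.

The primitive of $f_Q$ equals $0$ on the left third of $Q$ and $\int f_Q$ on the right third. By the choice of $\chi$,
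\[
a_Q(f_Q)=\frac{\mu(Q)}{|Q|}\int f_Q=\int w_jf_Q\,.
\]
Also $\bE|a_Q(f_\gep)|\ge\bE[\gep_Qa_Q(f_\gep)]=a_Q(f_Q)$. Finally, $\theta_l$ has mean $1/4$ on each triadic interval of generation $l$. Using \eqref{hellinger} and \eqref{diverge}, we find
\[
\bE\sum_Q|a_Q(f_\gep)|\ge\sum_{j\ge0}\sum_{l>j}\frac{c_l}4\int_{D_j}\frac{w_j^2}{\Sigma_l}\gtrsim\sum_ll\,c_l=\infty\,.
\]
This contradicts \eqref{aQ}.
\end{proof}

\subsection{The sharp condition}
\begin{thm}\label{modulus}
Let $\gga\in(0,1)$, $d\ge1$, and let $\omega$ be a modulus. The formula holds for every $\gp\in C^{N,\omega}(\bR^d)$ and every simple bracket extension over every $\gga$-H\"older path in $\bR^d$ if and only if
\[
\begin{cases}
\displaystyle\int_0^1\omega(r)\,r^{N-1/\gga-1}\,dr<\infty&\text{when $d\ge2$ or $\gga<1/2$},\\[3mm]
\omega(r)=o(r^{1/\gga-N})\text{ as }r\to0&\text{when $d=1$ and $\gga\ge1/2$}.
\end{cases}
\]
The same equivalence holds with quasi-geometric bracket extensions in place of simple ones.
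\end{thm}
\begin{proof}
Necessity is given by Propositions \ref{nonint}, \ref{young} and \ref{int}. In the remaining case, $d=1$ and $\gga=1/2$, every modulus satisfies the condition.

For sufficiency, Taylor's formula gives
\[
\rho_0(s,t)\lesssim(t-s)^{N\gga}\,\omega((t-s)^\gga)\,.
\]
Under \eqref{dini}, the substitution $r=(t-s)^\gga$ shows that $(E_0)$ holds. Moreover
\[
\omega(r)r^{N-p}\lesssim\int_r^{2r}\omega(u)u^{N-p-1}du\to0\qquad\text{as }r\to0\,.
\]
So $\rho_0(s,t)=o(t-s)$ uniformly, which gives $(L_0)$, and Theorem \ref{main} applies.

If $d=1$ and $\gga\ge1/2$, the hypothesis gives $R_0(s,t)=o(t-s)$ uniformly. Hence $S_\pi(\gL^0)$ tends to the increment of $\gp(x)$. For $\gga>1/2$ this is the formula. For $\gga=1/2$ there are two integrals. The one with $|k|=2$ is the Stieltjes integral of a continuous function against a Lipschitz path, so it exists. By Lemma \ref{fromX} the other one exists too, and \eqref{CV} holds.
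\end{proof}

\begin{rk}
Suppose that $d\ge2$ or $\gga<1/2$. A modulus equal to $r^{p-N}(\log1/r)^{-a}$ near zero, with $a>0$, guarantees the formula if and only if $a>1$. In particular $C^p$ regularity is not sufficient, although for $p\notin\bN$ the function $|\cdot|^p$ is always admissible. At $\gga=1/2$, the formula holds for all $C^2$ functions, as It\^o's formula does, if and only if $d=1$.
\end{rk}

\end{document}
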